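\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hdg}[2]{\mathcal{H}^{#1,#2}}
\newcommand{\Hnd}[2]{\mathcal{H}^{#1,#2}_{\circ}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Pfaffians and Abel-Jacobi Maps]{Pfaffians and Abel-Jacobi Maps of Smooth Cubic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harris, Roth and Starr proved that for $d\leq 5$ the Abel-Jacobi map is
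the maximal rationally connected fibration of the space of smooth curves
of degree $d$ and genus $g$ on any smooth cubic threefold. We give a
short proof, which includes the irreducibility of these spaces and the
unirationality of the general fibers. The main step uses row and column
operations to recover a Pfaffian equation of the cubic from a line and a
net of twisted cubics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

This paper is about the birational geometry of the spaces
$\Hdg{d}{g}(X)$ of smooth curves of degree $d$ and genus $g$ on a smooth
cubic threefold $X\subset\PP^4$.

The model is Abel's theorem. The map from a symmetric power of a curve to
the Jacobian has projective spaces as fibers, and its target contains no
rational curves. It is therefore a \emph{maximal rationally connected
fibration}, or \emph{mrc fibration}: a map whose general fiber is
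rationally connected, and whose very general fiber contains every
rational curve that meets it. For curves on $X$ the intermediate Jacobian
$J(X)$ takes the place of the Jacobian, and Harris, Roth and Starr
\cite{HRS} found that Abel's theorem has the following analogue in low
degree.

\begin{thm}\label{mainthm}
Let $X\subset\PP^4$ be any smooth cubic threefold, let $d\leq 5$, and
suppose that $\Hdg{d}{g}(X)$ is nonempty. Then $\Hdg{d}{g}(X)$ is
irreducible, and the general fiber of the Abel-Jacobi map
$$u:\Hdg{d}{g}(X)\to J(X)$$
is irreducible and unirational. As a map to its image, $u$ is the mrc
fibration of $\Hdg{d}{g}(X)$.
\end{thm}

A plane curve on $X$ has degree at most $3$, and a nonplanar smooth curve
of degree $3$, $4$ or $5$ has genus at most $0$, $1$ or $2$ respectively.
This leaves nine types $(d,g)$, all of which occur on a smooth hyperplane
section. They are listed below, with $F$ the surface of lines and
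$\Theta$ the theta divisor.
$$
\begin{array}{l|c|c}
(d,g) & \text{closure of the image of } u & \text{section}\\ \hline
(3,1) & \text{a point} & \ref{sec-lines}\\
(1,0),\ (2,0),\ (4,1),\ (5,2) & F \text{ or } -F & \ref{sec-lines}\\
(3,0) & \Theta & \ref{sec-30}\\
(4,0),\ (5,1),\ (5,0) & J(X) & \ref{sec-40},\ \ref{sec-51},\ \ref{sec-50}
\end{array}
$$

Our purpose is to give a simpler proof. The difficulty lies in the types
$(4,0)$ and $(5,1)$, and one argument handles both. A nondegenerate curve
of either type exhibits the equation of $X$ as the Pfaffian of a
$6\times6$ skew matrix $A$ of linear forms. The quartics belonging to a
given $A$ are parametrized by an open subset of a $\PP^1$-bundle over
$X$, and the quintics by an open subset of $\PP^5$. So the point is to
show that a general $a\in J(X)$ comes from only one matrix. Now $A$ can
be put in infinitely many ways into a block form which displays a line
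$L$ and a twisted cubic $T$ with $u(L)+u(T)=a$, and row and column
operations show that $L$ and the linear system $|T|$ determine $A$. The
lines $L$ fill out the irreducible curve $F\cap(a-\Theta)$, which depends
only on $a$. Hence two matrices with the same $a$ share a pair $(L,|T|)$
and are equivalent.

The proof in \cite{HRS} rests on the irreducibility theorems of
\cite{HRS1}. It goes on to study the divisor $F+F\subset J(X)$, and then
a double residuation in cubic scrolls, controlled by degenerating to
reducible scrolls. A second approach, through moduli of vector bundles,
is due to Markushevich and Tikhomirov \cite{MT}, Iliev and Markushevich
\cite{IM} and Druel \cite{Dr}, and was streamlined by Beauville
\cite{B3}. It treats elliptic quintics by means of sections of conic
bundles and the Prym description of $J(X)$. Rational quartics are then
treated in \cite{IM} using the Tregub-Takeuchi birational map. Here these
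steps are replaced by Section~\ref{sec-pf}, and the irreducibility of the
spaces of curves comes out of the same argument. We use no result of the
papers just named. The classical facts about $X$ that we do use are
listed in Theorem~\ref{thm-cg}.

Several ingredients are borrowed, although we include their proofs. The
residuations in Sections~\ref{sec-lines} and~\ref{sec-50} are those of
\cite{HRS}, as is the idea of obtaining irreducibility from a general
translate of $\Theta$. Proposition~\ref{prop-nets} goes back to Clemens
(see \cite[\S4]{B3}). Lemma~\ref{lem-smooth} is the method of Welters
\cite{W}, as applied in \cite{MT,B3}. For Pfaffians and elliptic quintics
see \cite{IM,B2}; the relation with quartics is a hyperplane section of
the relation with quartic scrolls in \cite{BD}. The exact sequence in
Lemma~\ref{lem-block}, the locus of degree $25$ in Lemma~\ref{lem-jump}
and the map from the $\PP^1$-bundle to isotropic planes all appear in
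Kuznetsov \cite[\S2]{K}. Closest in spirit to our main step is the work
of Li, Lin, Pertusi and Zhao \cite{LLPZ}. They study Abel-Jacobi fibers
of Bridgeland moduli spaces by writing objects as extensions of objects
from smaller moduli spaces, the smallest being $F$ and a blow-up of
$\Theta$. What we add is the elementary reconstruction in
Lemma~\ref{lem-recover} and the proof of Theorem~\ref{thm-unique} that it
gives.

\subsection{Notation}

We work over $\CC$. The equation of $X$ is $f$, the hyperplane class is
$h$, and $J=J(X)$. We write $\Hdg{d}{g}=\Hdg{d}{g}(X)$ for the open
subset of the Hilbert scheme of $X$ formed by smooth connected curves of
degree $d$ and genus $g$, with its reduced structure. The open subset of
\emph{nondegenerate} curves, those spanning $\PP^4$, is $\Hnd{d}{g}$. A
general fiber of a map is the fiber over a general point of its image.
From now on ``unirational'' includes ``irreducible''.

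\section{Background on the Abel-Jacobi Map}\label{sec-rev}

The intermediate Jacobian $J=H^{2,1}(X)^*/H_3(X,\mathbb{Z})$ is an
abelian variety of dimension $5$. The Abel-Jacobi homomorphism takes
rational equivalence classes of $1$-cycles of degree $0$ to $J$. Since
$J$ is divisible, we can extend it to a homomorphism
$$u:CH_1(X)\to J\qquad\text{with}\qquad u(h^2)=0.$$
Thus $u(\Sigma\cdot X)=0$ for every surface $\Sigma\subset\PP^4$. A
family of cycles over a smooth base gives a morphism to $J$. In
particular $u$ is a morphism on the smooth locus of $\Hdg{d}{g}$, which
is enough for birational questions.

\begin{thm}\label{thm-cg}
The following hold for every smooth cubic threefold $X$.
\begin{enumerate}
\item Every surface in $X$ is the complete intersection of $X$ with a
hypersurface (Lefschetz). In particular $X$ contains no plane, quadric
surface or smooth cubic scroll.
\item $X$ is unirational, and only finitely many of its points lie on
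infinitely many lines of $X$ \cite[Appendix B and \S8]{CG}.
\item The lines on $X$ form a smooth irreducible projective surface $F$,
which $u$ embeds in $J$. The map $(L_1,L_2)\mapsto u(L_1)-u(L_2)$ has
degree $6$ from $F\times F$ onto a theta divisor $\Theta$
\cite[\S\S7, 12, 13]{CG}.
\item $\Theta$ is smooth away from $0$ \cite{B1}.
\end{enumerate}
\end{thm}

We will check the main theorem by the following criterion.

\begin{lem}\label{lem-crit}
Let $\cP$ be an irreducible variety and $\rho:\cP\to\Hdg{d}{g}$ a
morphism with dense image. If the general fiber of $u\circ\rho$ is
unirational, then Theorem~\ref{mainthm} holds for $(d,g)$.
\end{lem}

\begin{proof}
The space $\Hdg{d}{g}$ is irreducible, and the image of $\rho$ contains a
dense open set. This open set is dense in the general fiber of $u$, so
that fiber is unirational. On a smooth projective model of $\Hdg{d}{g}$
the map $u$ is a morphism. Its general fiber is unirational, hence
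rationally connected, and it contracts every rational curve because $J$
contains none.
\end{proof}

For a smooth curve $C\subset X$ of degree $d$, the normal bundle
$N=N_{C/X}$ has determinant $\omega_C(2)$. So $\chi(N)=2d$, and
\emph{every component of $\Hdg{d}{g}$ has dimension at least $2d$}.

\begin{lem}\label{lem-smooth}
Let $C\in\Hnd{d}{g}$ and suppose that $H^0(N_{C/\PP^4}(-2))=0$. Then at
$C$ the Hilbert scheme is smooth of dimension $2d$, and $u$ is a
submersion.
\end{lem}

\begin{proof}
We have $N^\vee\otimes\omega_C=N(-2)\subset N_{C/\PP^4}(-2)$, so
$H^1(N)=0$ by Serre duality. By Griffiths' formula (see \cite[\S2]{W}),
the transpose of $du$ is the restriction map
$H^1(\Omega_X^2)\to H^1(N^\vee\otimes\omega_C)$. Since
$\Omega^2_X=T_X(-2)$, this is the right vertical arrow in the commutative
square
$$
\begin{CD}
H^0(\OO_X(1)) @>>> H^1(T_X(-2))\\
@VVV @VVV\\
H^0(\OO_C(1)) @>>> H^1(N(-2)).
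\end{CD}
$$
The horizontal arrows are the coboundaries of the sequences
$0\to T_X\to T_{\PP^4}|_X\to\OO_X(3)\to0$ and
$0\to N\to N_{C/\PP^4}\to\OO_C(3)\to0$, twisted by $\OO(-2)$. The left
and bottom arrows are injective by hypothesis. Both spaces in the top row
have dimension $5$, so the right arrow is injective.
\end{proof}

\section{Plane Curves and Their Residuals}\label{sec-lines}

In this section we dispose of the five types for which the image of $u$
has dimension at most $2$.

\begin{prop}\label{prop-easy}
Theorem~\ref{mainthm} holds for the types $(1,0)$, $(2,0)$, $(3,1)$,
$(4,1)$ and $(5,2)$.
\end{prop}

\begin{proof}
For lines this is Theorem~\ref{thm-cg}(3). The smooth plane cubics form
an open subset of the Grassmannian of planes, on which $u=0$.

For the other three types, let $\cP$ be the variety of all choices of
linear forms $l_0,l_1,l_2,m_1,m_2$ and quadratic forms $q_0,q_1,q_2$ with
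$$f=l_0q_0+l_1q_1+l_2q_2.$$
Since $X$ contains no plane, the $l_i$ are independent and define a line
$L\subset X$. This makes $\cP$ a bundle over $F$ whose fiber is the
product of $GL_3$ and an affine space. Consider the ideals
\begin{gather*}
I_2=(l_0,l_1,q_2),\qquad I_4=(l_0,q_1,q_2),\\
I_5=(l_0)+\left(2\times2\text{ minors of }
\begin{pmatrix} m_1&q_1&-l_2\\ m_2&q_2&l_1\end{pmatrix}\right),
\end{gather*}
each of which contains $f$. Over the open subset of $\cP$ where $I_d$
defines a curve $C_d$, these curves form a flat family, by the Koszul and
Hilbert-Burch resolutions. Let $\cP_d$ be the open subset where $C_d$ is
smooth. The surfaces
$$l_0=l_1=0,\qquad l_0=q_2=0,\qquad l_0=l_1m_1+l_2m_2=0$$
cut $X$ in $L+C_2$, $C_2+C_4$ and $L+C_5$ respectively; the last is the
usual formula for the curve linked to a line. Hence $u(C_d)=\pm u(L)$,
and the fibers of $\cP_d\to J$ are open subsets of the fibers of
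$\cP\to F$.

Every conic has an ideal of the form $I_2$, and every elliptic quartic
has an ideal of the form $I_4$. A quintic $C$ of genus $2$ has
$h^0(\OO_C(1))=4$ and $h^0(\OO_C(2))=9$, so it lies on a quadric surface.
That surface cuts $X$ in $C$ and a line, so $C$ is of the form $C_5$.
Thus $\cP_d$ maps onto the space of curves in each case, and
Lemma~\ref{lem-crit} applies.
\end{proof}

\section{Hyperplane Sections and Twisted Cubics}\label{sec-30}

We next bound the families of curves that lie in hyperplanes, and then
treat twisted cubics.

A hyperplane section $S$ of $X$ has isolated singularities. So either $S$
is a cone over a smooth plane cubic, or its minimal resolution
$\widetilde S$ is a rational surface with canonical class $-h$
\cite[Chapters 8, 9]{Do}. By Theorem~\ref{thm-cg}(2), only finitely many
sections are cones.

\begin{lem}\label{lem-hyp}
Let $Y\subset\PP^{4\vee}$ be a closed set of hyperplane sections, of
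dimension $k\geq1$.
\begin{enumerate}
\item Fix $d$. As $Z$ runs over the effective $1$-cycles of degree $d$ on
members of $Y$, the points $u(Z)$ lie in a closed subset of $J$ of
dimension at most $k$.
\item For $(d,g)=(3,0)$, $(4,0)$, $(5,0)$ or $(5,1)$, the curves lying on
members of $Y$ form a subset of $\Hdg{d}{g}$ of dimension at most
$k+d+g-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The pairs $(S,u(Z))$ form a constructible subset of $Y\times J$,
because the Chow variety is of finite type. For fixed $S$, the point
$u(Z)$ depends only on the class of the strict transform of $Z$ in
$\Pic\widetilde S$. This group is countable unless $S$ is a cone, in
which case it is a countable union of elliptic curves. So our subset has
finite fibers over $Y$, apart from finitely many fibers of dimension $1$.

(2) None of these curves lies on a cone. Indeed, projection from the
vertex would map it onto a smooth plane cubic, so that $g\geq1$ and $3$
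divides $d$ or $d-1$. On any other $S$, the strict transform of the curve
has normal bundle of degree $2g-2+d$ in $\widetilde S$. It therefore
moves in a family of dimension at most $d+g-1$.
\end{proof}

\begin{cor}\label{cor-dense}
Nondegenerate curves are dense in $\Hdg{4}{0}$, $\Hdg{5}{0}$ and
$\Hdg{5}{1}$. Curves on smooth hyperplane sections are dense in
$\Hdg{3}{0}$.
\end{cor}

\begin{proof}
Take $Y=\PP^{4\vee}$ in the first three cases and the dual variety of $X$
in the last. In each case $k+d+g-1<2d$.
\end{proof}

On a smooth cubic surface $S$ there are $72$ divisor classes $\tau$ with
$\tau\cdot h=3$ and $\tau^2=1$. For each of them $|\tau|$ is a net whose
general member is a twisted cubic. They are the classes $h+L_1-L_2$ with
$L_1,L_2$ skew lines, and each can be so written in exactly six ways
\cite[\S9.1]{Do}. The pairs $(S,\tau)$, with $S$ a smooth hyperplane
section of $X$, form a variety $\cR$ which is finite and \'etale over an
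open subset of $\PP^{4\vee}$.

\begin{prop}\label{prop-nets}
The variety $\cR$ is irreducible, and $(S,\tau)\mapsto u(\tau)$ maps it
birationally to $\Theta$.
\end{prop}

\begin{proof}
The pairs of skew lines whose span cuts out a smooth section form a dense
open subset of $F\times F$. It maps onto $\cR$ with degree $6$ by
$(L_1,L_2)\mapsto h+L_1-L_2$. The composite with $u$ is the difference
map, which also has degree $6$.
\end{proof}

\begin{cor}\label{cor-30}
Theorem~\ref{mainthm} holds for the type $(3,0)$, and $\Hdg{3}{0}$ has
dimension $6$.
\end{cor}

\begin{proof}
The twisted cubics on smooth sections form an open subset of a
$\PP^2$-bundle over $\cR$. Apply Corollary~\ref{cor-dense} and
Lemma~\ref{lem-crit}.
\end{proof}

\section{Pfaffian Representations}\label{sec-pf}

In this section we attach a point of $J$ to each Pfaffian equation of
$X$, and we show that a general point arises from at most one.

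\subsection{Preliminaries on Pfaffians}

Put $V=H^0(\OO_{\PP^4}(1))$ and $W=\CC^6$, with basis $e_1,\dots,e_6$.

\begin{defn}
A \emph{representation} of $X$ is a skew $6\times6$ matrix $A$ of linear
forms such that $\Pf A$ is a nonzero multiple of $f$. We regard it as a
skew form $W\times W\to V$. Two representations are \emph{equivalent} if
they differ by a change of basis of $W$.
\end{defn}

The partial derivatives of $\Pf A$ are combinations of the $4\times4$
Pfaffians of $A$. As $X$ is smooth, $A(x)$ has rank $4$ for every
$x\in X$, and the kernels form a rank $2$ subbundle
$K\subset W\otimes\OO_X$. The Pl\"ucker coordinates of $K_x$ are the
$4\times4$ Pfaffians, so $c_1(K)=-2h$. The dual $K^\vee$ is the cokernel
of $A:\OO_{\PP^4}(-1)^6\to\OO_{\PP^4}^6$. Hence $\chi(K^\vee|_S)=6$ on a
smooth hyperplane section $S$, and Riemann-Roch gives $\deg c_2(K)=5$. We
define
$$\alpha(A)=-u(c_2(K))\in J.$$
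This depends only on the equivalence class of $A$.

\begin{lem}\label{lem-block}
Suppose that a representation has the form
\begin{equation}\label{eqn-24}
A=\begin{pmatrix}0&M\\-M^\top&B\end{pmatrix}
\end{equation}
with $M$ of size $2\times4$. Then the $2\times2$ minors of $M$ define a
curve $Z\subset X$. The cokernel $\cG$ of $M:\OO_X^4\to\OO_X(1)^2$ is
supported on $Z$, and its $1$-cycle $[\cG]$ has degree $4$ and satisfies
$u([\cG])=\alpha(A)$.
\end{lem}

\begin{proof}
The Pfaffian is the signed sum of the six minors of $M$, each multiplied
by the complementary entry of $B$. So $f$ lies in the ideal of the
minors, and $Z\subset X$. Suppose that $Z$ contained an irreducible
surface. By Theorem~\ref{thm-cg}(1) its ideal would be $(f,q)$ for some
form $q$. The minors have degree $2$, so they would all be multiples of
$q$. Then $q$ would be a proper factor of $f$, which is absurd. Thus
$\dim Z\leq1$.

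Projection to the last four coordinates maps $K$ to $\ker M$. Off $Z$ the
matrix $M^\top$ is injective, so this map is an isomorphism of rank $2$
bundles there. Both sheaves are reflexive, so it is an isomorphism
everywhere, and we have an exact sequence
$$0\to K\to\OO_X^4\to\OO_X(1)^2\to\cG\to0.$$
Hence $c(\cG)=(1+h)^2c(K)$. For a sheaf supported in codimension $2$ we
have $[\cG]=-c_2(\cG)$ \cite[Example 15.3.1]{Fu}. Therefore
$[\cG]=3h^2-c_2(K)$.
\end{proof}

\subsection{Pfaffians and Lines}

For $0\neq w\in W$, let $r(w)$ be the rank of $A(w,-):W\to V$. Expansion
of the Pfaffian along a row shows that the common zeros of the linear
forms $A(w,W)$ lie in $X$. As $X$ contains no plane, $r(w)\geq3$. If
$r(w)=3$, these forms define a line $L_w\subset X$. We call such lines
the \emph{jumping lines} of $A$.

\begin{lem}\label{lem-jump}
The jumping lines of $A$ form an infinite closed subset of $F$.
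\end{lem}

\begin{proof}
On the space $\PP(W)$ of lines in $W$, the maps $A(w,-)$ form a map of
rank $5$ bundles $(W\otimes\OO)/\OO(-1)\to V\otimes\OO(1)$. If $\eta$ is
the hyperplane class, the difference of these bundles has Chern class
$$(1+\eta)^5(1-\eta)=1+4\eta+5\eta^2+0\cdot\eta^3+\cdots.$$
The Porteous class \cite[\S14.4]{Fu} of the locus $r(w)\leq3$ is
$c_2^2-c_1c_3=25\eta^4\neq0$. So this locus is nonempty, of codimension
at most $4$ in $\PP^5$. The morphism $w\mapsto L_w$ from it to $F$ is
injective. Indeed, if $L_w=L_{w'}=L$ with $w,w'$ independent, then $w$
and $w'$ trivialize $K|_L$, contrary to $c_1(K)=-2h$.
\end{proof}

\begin{lem}\label{lem-recover}
To a representation $A$ and a jumping line $L$ one can attach a
hyperplane section $S$ and an effective $1$-cycle $T$ of degree $3$ on
$S$ with the following properties.
\begin{enumerate}
\item $\alpha(A)=u(L)+u(T)$.
\item If $S$ is smooth and $L\not\subset S$, then $(S,[T])\in\cR$.
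\item In the situation of (2), the line $L$ and the point
$(S,[T])\in\cR$ determine $A$ up to equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L=L_w$. Choose a basis of $W$ such that $e_1=w$ and $e_1,e_2,e_3$
span the kernel of $A(w,-)$. In $3\times3$ blocks,
\begin{equation}\label{eqn-33}
A=\begin{pmatrix}\Lambda&P\\-P^\top&B\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}0&0&0\\0&0&\lambda\\0&-\lambda&0\end{pmatrix},
\end{equation}
where the first row $(l_1,l_2,l_3)$ of $P$ consists of equations of $L$.
With $B=(b_{jk})$ we have
\begin{equation}\label{eqn-pf}
\Pf A=\lambda\,(l_1b_{23}-l_2b_{13}+l_3b_{12})-\det P.
\end{equation}

(1) The matrix $A$ is also of the form \eqref{eqn-24}, with
$$M=\begin{pmatrix}0&l_1&l_2&l_3\\ \lambda&p_{21}&p_{22}&p_{23}
\end{pmatrix}.$$
Here $\lambda\neq0$, since otherwise $M$ would drop rank in codimension
at most $2$ in $\PP^4$, contrary to Lemma~\ref{lem-block}. Let $S$ be the
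section $\lambda=0$. The image in $\cG$ of the second summand of
$\OO_X(1)^2$ is killed by $\lambda$, and the quotient of $\cG$ by it is
$\OO_L(1)$. So $[\cG]=L+T$ with $T$ an effective cycle on $S$, and
Lemma~\ref{lem-block} gives $\deg T=3$ and (1).

(2) Let $\bar P$ be the restriction of $P$ to the hyperplane $\lambda=0$.
By \eqref{eqn-pf}, $\det\bar P$ is an equation of $S$. As $S$ is smooth,
$\bar P$ has rank $2$ at every point of $S$, and we get
\begin{equation}\label{eqn-res}
0\to\OO_{\PP^3}(-1)^3\xrightarrow{\ \bar P\ }\OO_{\PP^3}^3\to\cN\to0
\end{equation}
with $\cN$ a line bundle on $S$. The quotient of $\cN$ by its third
generator is $\cG|_S(-1)$. The sheaves $\cG|_S$ and $\cG$ agree off $L$,
and $L$ meets $S$ in a single point $x$. So $T$ is the divisor of the
third generator, and $\cN=\OO_S(T)$. Now $T\cdot h=3$ and $\chi(\cN)=3$,
whence $T^2=1$ by Riemann-Roch.

(3) Let $A'$ be a second representation of the form \eqref{eqn-33} with
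the same $L$, $S$ and $[T]$. We turn $A$ into $A'$ by three changes of
basis.

\emph{First step.} By uniqueness of the minimal resolution
\eqref{eqn-res}, we have $\bar P'=g_1\bar Pg_2$ with $g_1,g_2\in GL_3$.
Both $\bar P(x)$ and $\bar P'(x)$ have rank $2$ and first row zero, so
the first row of $g_1$ is $(*,0,0)$. The change of basis which replaces
$P$ by $g_1Pg_2$ and $\Lambda$ by $g_1\Lambda g_1^\top$ therefore
preserves the form \eqref{eqn-33}, and multiplies $\lambda$ by a nonzero
constant. Scaling $e_1,e_2,e_3$ by $\mu$ and $e_4,e_5,e_6$ by $\mu^{-1}$
fixes $P$ and multiplies $\lambda$ by $\mu^2$. So we may assume that
$\bar P=\bar P'$ and $\lambda=\lambda'$.

\emph{Second step.} The entries of $P'-P$ are now constant multiples of
$\lambda$. Those in the first row vanish on $L$ while $\lambda$ does not,
so they are zero. Adding multiples of $e_2$ and $e_3$ to $e_4,e_5,e_6$
changes the entries in the other two rows of $P$ by arbitrary multiples
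of $\lambda$. So we may assume that $P=P'$.

\emph{Third step.} The Pfaffians of $A$ and $A'$ are multiples of $f$
which agree modulo $\lambda$, so they are equal. By \eqref{eqn-pf},
$$l_1(b'_{23}-b_{23})-l_2(b'_{13}-b_{13})+l_3(b'_{12}-b_{12})=0.$$
A relation among the independent linear forms $l_j$ is a combination of
Koszul relations. Thus $b'_{jk}-b_{jk}=t_jl_k-t_kl_j$ for constants
$t_1,t_2,t_3$. Replacing $e_{3+j}$ by $e_{3+j}+t_je_1$ makes exactly this
change in $B$, and fixes $\Lambda$ and $P$. Now $A=A'$.
\end{proof}

\subsection{Uniqueness of the Representation}

\begin{thm}\label{thm-unique}
For general $a\in J$, all representations $A$ with $\alpha(A)=a$ are
equivalent.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-hyp}(1) there is a closed set $D\subset J$ of dimension
at most $3$ which contains $u(T)$ for every effective cycle $T$ of degree
$3$ on a singular hyperplane section. By Proposition~\ref{prop-nets} we
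may enlarge $D$, keeping $\dim D\leq3$, so that $\cR\to\Theta$ is
injective over $\Theta\setminus D$. A general $a$ has three properties.
\begin{enumerate}
\item[(i)] It is not of the form $u(Z)$ with $Z$ an effective cycle of
degree $4$ on a hyperplane section.
\item[(ii)] Only finitely many lines $L$ have $a-u(L)\in D$.
\item[(iii)] The set $\Gamma_a=\{L\in F: a-u(L)\in\Theta\}$ is an
irreducible curve.
\end{enumerate}
Property (i) follows from Lemma~\ref{lem-hyp}(1), and (ii) holds because
$\dim(F\times D)\leq5$. For (iii), note that $\Gamma_a$ is a general
fiber of the sum map $F\times\Theta\to J$, which is surjective as
$\Theta$ is ample. This fiber misses the surface $F\times\{0\}$, so it is
a smooth curve by Theorem~\ref{thm-cg}(4) and generic smoothness. It is
connected because it is an ample divisor on $F$.

Let $\alpha(A)=a$. Take a jumping line $L$ with $a-u(L)\notin D$, and let
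$S,T$ be as in Lemma~\ref{lem-recover}. Since $u(T)=a-u(L)$, the section
$S$ is smooth, and by (i) it does not contain $L$. So $(S,[T])$ is a
point of $\cR$, necessarily the only one over $a-u(L)$. In particular
$L\in\Gamma_a$. By (ii) and Lemma~\ref{lem-jump}, the closed set of
jumping lines thus contains infinitely many points of $\Gamma_a$. By
(iii) it contains all of $\Gamma_a$.

Now fix $L\in\Gamma_a$ with $a-u(L)\notin D$. We have shown that $L$ is a
jumping line of every $A$ with $\alpha(A)=a$, and that all these $A$ give
the same point of $\cR$. By Lemma~\ref{lem-recover}(3) they are
equivalent.
\end{proof}

\section{Rational Quartics}\label{sec-40}

In this section we show that the general fiber of $u$ on $\Hdg{4}{0}$ is
dominated by a $\PP^1$-bundle over $X$. The first lemma will also serve
for quintics.

\begin{lem}\label{lem-rat}
For $d=4$ and $d=5$, the space $\Hnd{d}{0}$ is smooth of dimension $2d$,
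and each of its components dominates $J$.
\end{lem}

\begin{proof}
A curve $C\in\Hnd{d}{0}$ is an isomorphic linear image of the rational
normal curve of degree $d$, whose normal bundle is
$\OO_{\PP^1}(d+2)^{d-1}$. So $N_{C/\PP^4}$ is a quotient of that bundle.
Its three summands have degrees at least $d+2$, with sum $5d-2$. Each
degree is therefore at most $3d-6<2d$, and Lemma~\ref{lem-smooth}
applies.
\end{proof}

\begin{thm}\label{thm-40}
Theorem~\ref{mainthm} holds for the type $(4,0)$.
\end{thm}

\begin{proof}
Let $\Phi_a\subset\Hnd{4}{0}$ be the fiber over a general $a\in J$. It is
enough to show that $\Phi_a$ is unirational. For the components of
$\Hnd{4}{0}$ are disjoint and all meet $\Phi_a$, so there is then only
one, and Corollary~\ref{cor-dense} and Lemma~\ref{lem-crit} apply.

The ideal of a curve $C\in\Phi_a$ is generated, in suitable coordinates,
by the minors of
$$M=\begin{pmatrix}x_0&x_1&x_2&x_3\\x_1&x_2&x_3&x_4\end{pmatrix}.$$
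Write $f$ as a combination of the six minors with linear coefficients.
Up to sign, these coefficients are the entries of a skew $4\times4$
matrix $B$ such that \eqref{eqn-24} is a representation $A_C$. The cycle
$[\cG]$ has degree $4$ and is supported on $C$, so it equals $C$, and
$\alpha(A_C)=a$. By Theorem~\ref{thm-unique}, all the $A_C$ are
equivalent to one representation $A$.

Let $K$ be the kernel bundle of $A$, and consider
$$\PP(K)=\{(x,w)\in X\times\PP(W): w\in K_x\}.$$
This is birational to $X\times\PP^1$, hence unirational. On it
$r(w)\leq4$. On the open subset where $r(w)=4$, the kernel $U$ of
$A(w,-)$ has dimension $2$ and contains $w$, so $A(U,U)=0$. A basis
beginning with $U$ puts $A$ in the form \eqref{eqn-24}, and by
Lemma~\ref{lem-block} we obtain a curve $C_w\subset X$. These
determinantal curves have the expected dimension, so they form a flat
family. On the open subset where $C_w$ is a rational normal quartic, we
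get a morphism to $\Phi_a$, again by Lemma~\ref{lem-block}.

This morphism is surjective. Indeed, for the matrix $A_C$ the vector
$w=e_1$ has $r(w)=4$, lies in $K_x$ for $x=(0:0:0:0:1)$, and gives
$C_w=C$.
\end{proof}

\section{Elliptic Quintics}\label{sec-51}

The argument for elliptic quintics is parallel, with $\PP^5$ in place of
$\PP(K)$. We use the following classical case of the Buchsbaum-Eisenbud
theorem \cite{BE}. The ideal of a nondegenerate elliptic quintic
$E\subset\PP^4$ is generated by the signed $4\times4$ Pfaffians
$p=(p_1,\dots,p_5)^\top$ of a skew $5\times5$ matrix $A_0$ of linear
forms, and the five relations $A_0p=0$ minimally generate their
syzygies.

\begin{lem}\label{lem-ell}
The space $\Hnd{5}{1}$ is smooth of dimension $10$, and each of its
components dominates $J$.
\end{lem}

\begin{proof}
A section of $N_{E/\PP^4}(-2)$ is a homomorphism
$\mathcal{I}_E(2)\to\OO_E$. It sends $p$ to a constant vector $c$ with
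$A_0c=0$ on $E$. As $E$ is nondegenerate, $A_0c=0$ identically. The rows
of $A_0$, and hence its columns, are independent over $\CC$ by
minimality. So $c=0$, and Lemma~\ref{lem-smooth} applies.
\end{proof}

\begin{thm}\label{thm-51}
Theorem~\ref{mainthm} holds for the type $(5,1)$.
\end{thm}

\begin{proof}
As before, it is enough to show that the fiber $\Psi_a\subset\Hnd{5}{1}$
over a general $a\in J$ is unirational. For $E\in\Psi_a$, write $f$ as a
combination of the $p_i$ with linear coefficients. Up to sign they form a
column $b$ such that
$$A_E=\begin{pmatrix}A_0&b\\-b^\top&0\end{pmatrix}$$
is a representation. The sixth coordinate on $W$ gives a section of
$K^\vee$. Its zero scheme is defined by the Pl\"ucker coordinates of $K$
involving the index $6$, and these are the $p_i$. Thus $c_2(K)=[E]$ and
$\alpha(A_E)=-a$.

By Theorem~\ref{thm-unique}, all the $A_E$ are equivalent to one
representation, with kernel bundle $K$. So every $E\in\Psi_a$ is the zero
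scheme of a section of $K^\vee$ coming from $W^*$. Conversely, the
sections whose zero scheme is a nondegenerate elliptic quintic form an
open subset of $\PP(W^*)=\PP^5$, and these curves all have class
$c_2(K)$. Hence $\Psi_a$ is the image of this open subset.
\end{proof}

\section{Rational Quintics}\label{sec-50}

In this section we reduce the remaining type to rational quartics, by one
residuation in a cubic scroll.

A smooth cubic scroll $\Sigma\subset\PP^4$ is the blow-up of $\PP^2$ at a
point $o$, embedded by the conics through $o$. Let $\ell$ be the pullback
of the class of a line and $e$ the exceptional curve, so that
$h=2\ell-e$. Then $e$ is a line, $|\ell-e|$ is a ruling by lines, and the
members of $|\ell|$ are plane conics, possibly reducible.

\begin{lem}\label{lem-scroll}
Every nondegenerate smooth rational quintic $C\subset\PP^4$ lies on a
smooth cubic scroll as a curve of class $4\ell-3e$.
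\end{lem}

\begin{proof}
The embedding is given by a hyperplane $V$ in the space of quintic forms
in $s,t$. By Sylvester's theorem \cite[Theorem 1.44]{IK}, any such
hyperplane is the degree $5$ part of an ideal generated by two coprime
forms whose degrees add up to $7$. If the degrees were $(1,6)$, then $V$
would have a base point. If they were $(2,5)$, then $V$ would not embed
the divisor of the quadratic generator. So the generators $g_3,g_4$ have
degrees $3$ and $4$, and $C$ is parametrized by
$$(s^2g_3:stg_3:t^2g_3:sg_4:tg_4).$$
This is the image under $(x^2:xy:y^2:xz:yz)$ of the plane quartic
$zg_3(x,y)=g_4(x,y)$, which has a triple point at $o=(0:0:1)$.
\end{proof}

\begin{thm}\label{thm-50}
Theorem~\ref{mainthm} holds for the type $(5,0)$.
\end{thm}

\begin{proof}
For $C\in\Hnd{5}{0}$, choose $\Sigma$ as in Lemma~\ref{lem-scroll}. Then
$\Sigma\cap X=C+C'$, where $C'\in|2\ell|$ is the total transform of a
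conic $Q\subset\PP^2$, and $u(C)=-u(C')$. We first exclude two
possibilities for a general point $C$ of any component.

Suppose that $Q$ is singular. Then $C'$ is a sum of two members of
$|\ell|$, each of which is residual to a line in a plane section of $X$.
So $u(C)\in u(F)+u(F)$, a set of dimension at most $4$. But every
component dominates $J$ by Lemma~\ref{lem-rat}.

Suppose that $Q$ is smooth and passes through $o$. Then $C'=e+T$, with
$T$ a twisted cubic meeting $e$ once. The scroll, and with it $C$, is
determined by $T$, $e$ and the isomorphism $T\to e$ given by the ruling,
which fixes $T\cap e$. There are $6$ parameters for $T$ by
Corollary~\ref{cor-30}, at most $1$ for a line of $X$ meeting $T$ by
Theorem~\ref{thm-cg}(2), and $2$ for the isomorphism. This makes at most
$9$, while every component has dimension $10$.

So for general $C$ the conic $Q$ is smooth and misses $o$, and $C'$ is a
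rational normal quartic. Let $Y$ be the variety of pairs $(C,\Sigma)$
with this property. By Corollary~\ref{cor-dense}, its image is dense in
$\Hdg{5}{0}$. The ruling cuts out a pencil of degree $2$ on $C'$, and
$\Sigma$ is the union of the lines spanned by the divisors of this
pencil. Hence $Y$ maps injectively to
$$\cP=\{(C',\gamma): C'\in\Hnd{4}{0},\ \gamma\subset|-K_{C'}|
\text{ a pencil}\}.$$
This is the projectivization of a rank $3$ vector bundle on $\Hnd{4}{0}$.
By Theorem~\ref{thm-40} it is irreducible of dimension $10$, and its
general fiber over $J$ is birational to $\Phi_a\times\PP^2$, hence
unirational.

It follows that $Y$ has at most one component of dimension $\geq10$, and
that such a component is birational to $\cP$. Every component of
$\Hdg{5}{0}$ has dimension $10$, so this component of $Y$ exists and has
dense image. We obtain a map with dense image from an open subset of
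$\cP$ to $\Hdg{5}{0}$, satisfying $u(C)=-u(C')$, and
Lemma~\ref{lem-crit} applies.
\end{proof}

Proposition~\ref{prop-easy}, Corollary~\ref{cor-30} and
Theorems~\ref{thm-40}, \ref{thm-51} and~\ref{thm-50} cover all nine
types, so Theorem~\ref{mainthm} is proved.

\begin{thebibliography}{99}

\bibitem{B1} A.~Beauville, Les singularit\'es du diviseur $\Theta$ de la
jacobienne interm\'ediaire de l'hypersurface cubique dans $\PP^4$, in
\emph{Algebraic Threefolds}, Lecture Notes in Math. 947, Springer, 1982,
190--208.

\bibitem{B2} A.~Beauville, Determinantal hypersurfaces, \emph{Michigan
Math. J.} 48 (2000), 39--64.

\bibitem{B3} A.~Beauville, Vector bundles on the cubic threefold, in
\emph{Symposium in Honor of C.~H.~Clemens}, Contemp. Math. 312, Amer.
Math. Soc., 2002, 71--86.

\bibitem{BD} A.~Beauville and R.~Donagi, La vari\'et\'e des droites d'une
hypersurface cubique de dimension 4, \emph{C. R. Acad. Sci. Paris S\'er.
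I} 301 (1985), 703--706.

\bibitem{BE} D.~Buchsbaum and D.~Eisenbud, Algebra structures for finite
free resolutions, and some structure theorems for ideals of codimension
3, \emph{Amer. J. Math.} 99 (1977), 447--485.

\bibitem{CG} C.~H.~Clemens and P.~Griffiths, The intermediate Jacobian of
the cubic threefold, \emph{Ann. of Math.} 95 (1972), 281--356.

\bibitem{Do} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern
View}, Cambridge University Press, 2012.

\bibitem{Dr} S.~Druel, Espace des modules des faisceaux de rang 2
semi-stables de classes de Chern $c_1=0$, $c_2=2$ et $c_3=0$ sur la
cubique de $\PP^4$, \emph{Internat. Math. Res. Notices} (2000), no.~19,
985--1004.

\bibitem{Fu} W.~Fulton, \emph{Intersection Theory}, second edition,
Springer, 1998.

\bibitem{HRS} J.~Harris, M.~Roth and J.~Starr, Abel-Jacobi maps
associated to smooth cubic threefolds, arXiv:math/0202080.

\bibitem{HRS1} J.~Harris, M.~Roth and J.~Starr, Curves of small degree on
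cubic threefolds, \emph{Rocky Mountain J. Math.} 35 (2005), 761--817.

\bibitem{IK} A.~Iarrobino and V.~Kanev, \emph{Power Sums, Gorenstein
Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer,
1999.

\bibitem{IM} A.~Iliev and D.~Markushevich, The Abel-Jacobi map for a
cubic threefold and periods of Fano threefolds of degree 14, \emph{Doc.
Math.} 5 (2000), 23--47.

\bibitem{K} A.~Kuznetsov, Derived categories of cubic and $V_{14}$
threefolds, arXiv:math/0303037.

\bibitem{LLPZ} C.~Li, Y.~Lin, L.~Pertusi and X.~Zhao, Higher dimensional
moduli spaces on Kuznetsov components of Fano threefolds,
arXiv:2406.09124.

\bibitem{MT} D.~Markushevich and A.~Tikhomirov, The Abel-Jacobi map of a
moduli component of vector bundles on the cubic threefold, \emph{J.
Algebraic Geom.} 10 (2001), 37--62.

\bibitem{W} G.~Welters, \emph{Abel-Jacobi Isogenies for Certain Types of
Fano Threefolds}, Mathematical Centre Tracts 141, Amsterdam, 1981.

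\end{thebibliography}

\end{document}
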